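\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d\times d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\E}{\mathscr E}
\newcommand{\Ebar}{\overline{\mathscr E}}
\newcommand{\LL}{\mathscr L}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Linearization of multiwell energies by truncation]
{Linearization of weakly coercive multiwell energies:
a short proof via Lipschitz truncation}
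\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agostiniani, Blass and Koumatos derived a geometrically linear model
from multiwell energies that are bounded below quadratically near the
wells and by a power $p\in(1,2]$ far from them. We give a short proof
of their theorem. Two Lipschitz truncations, with the $L^2$ rigidity
estimate in between, turn a displacement of bounded energy into a
Lipschitz map whose linearized energy is at most slightly larger than
the original energy. The lower bound then follows from Morrey's
semicontinuity theorem for Lipschitz maps. The proof also covers the
endpoint $p=1$.
\end{abstract}
\maketitle

\textsc{MSC (2020): 74G65, 49J45, 74B15}

\textsc{Keywords:} linearized elasticity, $\Gamma$-convergence,
Lipschitz truncation.

\section{Introduction}

Let a hyperelastic body with reference configuration $\Om\subset\RR^d$
be subjected to loads and boundary displacements of small size $\ep$.
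If the deformation is written as $x+\ep u(x)$, the total energy divided
by $\ep^2$ takes the form
\begin{equation}\label{eq:total}
\frac1{\ep^2}\int_\Om W_\ep(I+\ep\na u)\,dx-\LL(u),
\end{equation}
with $W_\ep$ the stored energy density and $\LL$ the work of the loads.
In models for martensites and nematic elastomers, $W_\ep$ has several
wells, at distance of order $\ep$ from $SO(d)$. When
$\ep^{-2}W_\ep(I+\ep F)$ has a limit $f(F)$, the formal limit of
\eqref{eq:total} is $\int_\Om f(\na u)\,dx-\LL(u)$. One wants to know
whether infima and almost minimizers converge as well. Since $f$ need
not be quasiconvex, the answer involves its quasiconvex envelope
$f^{qc}$.

For a single well and a quadratic lower bound on the density, this
question was answered by Dal Maso, Negri and Percivale \cite{DNP}.
Schmidt \cite{Schmidt} extended their result to several wells. Many
models of rubber-like materials satisfy, far from the wells, only a
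lower bound with an exponent $p<2$. This case was treated for one well
by Agostiniani, Dal Maso and DeSimone \cite{ADD}, and for several wells
by Agostiniani, Blass and Koumatos \cite[Theorem 2.1]{ABK}. The purpose
of this note is to give a simpler proof of the last result.

The difficulty is a mismatch of exponents: the displacements are bounded
only in $W^{1,p}$, while $f^{qc}$ grows quadratically. In \cite{ABK},
compactness comes from a rigidity estimate with two growth rates. For
the lower bound, $\na u$ is set to zero where it exceeds $\ep^{-1/2}$,
and the resulting fields are shown to converge weakly in $L^2$. These
fields are not gradients. The integrand is therefore perturbed by
$\delta|F|^2$ and approximated from below by quasiconvex functions of
linear growth, by a theorem of Kristensen \cite{Kristensen}. To our
knowledge, this is the only proof available for $p<2$.

We leave the integrand alone and modify the displacement, in such a way
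that we always work with gradients. Let $u$ have bounded energy.
\begin{itemize}
\item A Lipschitz truncation at a level of order $1/\ep$ changes $u$ on
a set of measure $O(\ep^2)$. By the $L^2$ rigidity estimate, the new
gradient is bounded in $L^2$. This gives compactness and removes the
exponent $p$ from the problem.
\item A second truncation, at a well chosen level $\lambda\in[1,k]$,
gives a map $w$ with $|\na w|\le Ck$. Changing $u$ into $w$ costs at
most $C(k^2\ep^2+1/\log k)$ in linearized energy.
\end{itemize}
For fixed $k$ the maps $w$ are uniformly Lipschitz, so Morrey's theorem
\cite{Morrey} applies to them. Fatou's lemma then lets $k\to\infty$.
We need neither rigidity with mixed growth nor approximation of
quasiconvex functions, and we use no Young measures or equiintegrability
lemma. The argument works also for $p=1$, a value excluded in
\cite[Theorem 2.1]{ABK}.

The individual devices are known. Truncating before applying rigidity
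goes back to Friesecke, James and M\"uller \cite{FJM}, and it is a step
in the proofs of the mixed growth estimates, see \cite{ADD,CDM}. Our
point is to keep the truncated map, and not only the estimate it yields.
The use of Lipschitz truncation for semicontinuity is due to Acerbi and
Fusco \cite{AF}. Selecting the level by averaging over many scales is
also standard, see for instance \cite{DMS}. The closest approach to
linearization is that of Jesenko and Schmidt \cite{JS}, who treat
densities with a single growth exponent through the decomposition lemma
of \cite{FMP}. They remark that this lemma can be combined with
Lipschitz truncation to dispense with upper bounds on the densities.
Our upper bound is the usual one, by relaxation and density, as in
\cite{Schmidt,ABK}.

Section~\ref{sec:main} lists the hypotheses and states the results, and
Section~\ref{sec:proofs} proves them. The classical theorems on which we
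rely are stated in the Appendix. No result of \cite{ABK} is used.

\section{Main results}\label{sec:main}

We write $|F|$ for the Euclidean norm of $F\in\Rd$,
$\sym F:=(F+F^T)/2$, and $id$ for the identity map. The norm of
$L^q(\Om)$ is $\|\cdot\|_q$, and $W^{1,q}$ stands for
$W^{1,q}(\Om,\RR^d)$. The letter $C$ denotes constants that depend only
on the data fixed in this section, and never on $\ep$ or $u$. The
parameter $\ep\in(0,1]$ is always assumed to be small enough, depending
on the same data.

Let $\Om\subset\RR^d$ be a bounded Lipschitz domain, let
$\pa_D\Om\subseteq\pa\Om$ have positive $\mathcal H^{d-1}$ measure, and
let $h\in W^{1,\infty}$. For $1\le q\le\infty$ put
\[
W^{1,q}_h:=\{u\in W^{1,q}:u=h\text{ on }\pa_D\Om
\text{ in the sense of traces}\}.
\]
As in \cite{ABK}, the set $\pa_D\Om$ is assumed to have Lipschitz
boundary in $\pa\Om$, in the sense of \cite[Definition 2.1]{ADD}. We
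need this only through its consequence \cite[Proposition A.2]{ADD},
which may be taken as the hypothesis instead:
\begin{equation}\label{eq:density}
W^{1,\infty}_h\text{ is dense in }W^{1,2}_h
\text{ for the norm of }W^{1,2}.
\end{equation}

Fix $1\le p\le2$ and a continuous linear functional $\LL$ on $W^{1,p}$.
The wells are the sets
\[
\mathcal U_\ep:=SO(d)\,\{U_\ep=U_\ep^T=I+\ep U+o(\ep):U\in\mathcal M\},
\]
where $\mathcal M$ is a compact set of symmetric matrices and the
remainder is uniform in $U$. The densities $W_\ep:\Rd\to[0,\infty]$
satisfy the following conditions, for some constants $c_1,c_2>0$.
\begin{itemize}
\item[(H1)] $W_\ep$ is Borel measurable, $W_\ep(RF)=W_\ep(F)$ for
$R\in SO(d)$, and $W_\ep$ is continuous on a neighborhood of $I$ that
does not depend on $\ep$.
\item[(H2)] $W_\ep(F)\ge c_1\,g_p(\dist(F,\mathcal U_\ep))$ for all $F$,
where $g_p(t):=t^2/2$ for $0\le t\le1$ and $g_p(t):=t^p/p+1/2-1/p$ for
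$t\ge1$.
\item[(H3)] The functions $f_\ep(F):=\ep^{-2}W_\ep(I+\ep\sym F)$
converge, uniformly on compact sets as $\ep\to0$, to a function $f$ with
$0\le f(F)\le c_2(1+|F|^2)$.
\end{itemize}
On $W^{1,p}$ we consider the functionals
\begin{align*}
\E_\ep(u)&:=\frac1{\ep^2}\int_\Om W_\ep(I+\ep\na u)\,dx
&&\text{if }u\in W^{1,p}_h,\\
\Ebar(u)&:=\int_\Om f^{qc}(\na u)\,dx
&&\text{if }u\in W^{1,2}_h,
\end{align*}
both equal to $+\infty$ otherwise. For $p>1$, the next statement is
\cite[Theorem 2.1]{ABK}.

\begin{theorem}\label{thm:main}
Let $1\le p\le2$, assume {\rm(H1)--(H3)}, and set
\[
m_\ep:=\inf_{u\in W^{1,p}_h}\{\E_\ep(u)-\LL(u)\},\qquad
m:=\inf_{u\in W^{1,2}_h}\Big\{\int_\Om f^{qc}(\na u)\,dx-\LL(u)\Big\}.
\]
Then the infimum $m$ is attained and $m_\ep\to m$ as $\ep\to0$. If
$\ep_j\to0$ and $u_j\in W^{1,p}_h$ satisfy
\begin{equation}\label{eq:almost}
\E_{\ep_j}(u_j)-\LL(u_j)-m_{\ep_j}\to0,
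\end{equation}
then a subsequence of $\{u_j\}$ converges weakly in $W^{1,p}$ to a map
$u\in W^{1,2}_h$ at which $m$ is attained.
\end{theorem}

We deduce the theorem from a compactness statement and a
$\Gamma$-convergence statement. Part (i) of the former serves in the
proof of the latter too.

\begin{proposition}[Equicoercivity]\label{prop:compact}
Let $u\in W^{1,p}_h$ be such that $K:=1+\E_\ep(u)<\infty$.
\begin{itemize}
\item[(i)] There is $v\in W^{1,\infty}$ with
\begin{gather}
|\{u\ne v\}|\le C\ep^2K,\quad
\|\na u-\na v\|_p^p\le C\ep^{2-p}K,\quad
\|\na u-\na v\|_1\le C\ep K,\label{eq:uv}\\
\|\na v\|_2^2\le CK.\label{eq:vL2}
\end{gather}
\item[(ii)] $\|u\|_{W^{1,p}}\le C(K^{1/2}+\ep K)$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iii)] If $\ep_j\to0$ and $\sup_j\E_{\ep_j}(u_j)<\infty$, then a
subsequence of $\{u_j\}$ converges weakly in $W^{1,p}$ to an element of
$W^{1,2}_h$.
\end{itemize}
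\end{proposition}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Let $\ep_j\to0$ and $u\in W^{1,p}$.
\begin{itemize}
\item[(i)] If $u_j\wto u$ in $W^{1,p}$, then
$\Ebar(u)\le\liminf_j\E_{\ep_j}(u_j)$.
\item[(ii)] There is a sequence $u_j\wto u$ in $W^{1,p}$ with
$\E_{\ep_j}(u_j)\to\Ebar(u)$.
\end{itemize}
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

We shall often use that the gradients of two Sobolev maps agree almost
everywhere on the set where the maps agree. The first lemma records all
that we need to know about $W_\ep$.

\begin{lemma}\label{lem:W}
Let $\gamma(t):=\min\{t^2,t^p\}$. Then
\begin{equation}\label{eq:lower}
\gamma(\dist(F,SO(d)))\le C\,(W_\ep(F)+\ep^2)\qquad\text{for all }F\in\Rd.
\end{equation}
The function $f$ is continuous and, for every $r>0$,
\begin{equation}\label{eq:omega}
\omega_\ep(r):=\sup_{|F|\le r}\big|\ep^{-2}W_\ep(I+\ep F)-f(F)\big|\to0
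\qquad\text{as }\ep\to0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\dist(F,SO(d))\le\dist(F,\mathcal U_\ep)+C\ep$. Since $\gamma$
is increasing and $\gamma(2t)\le4\gamma(t)$, we also have
$\gamma(s+t)\le4\gamma(s)+4t^2$. As $\gamma\le2g_p$, inequality
\eqref{eq:lower} follows from (H2).

On any given ball, $f_\ep$ is continuous for small $\ep$. Hence $f$ is
continuous, and clearly $f(F)=f(\sym F)$. If $|F|\le r$ and $\ep r$ is
small, the polar decomposition reads $I+\ep F=R(I+\ep E)$, with
$R\in SO(d)$, $E$ symmetric, and $|E-\sym F|\le C\ep r^2$. By (H1),
$\ep^{-2}W_\ep(I+\ep F)=f_\ep(E)$. Now \eqref{eq:omega} follows from
(H3) and the uniform continuity of $f$ on bounded sets.
\end{proof}

The second lemma says that the boundary condition fixes the rotation.
It is a form of an estimate of \cite{DNP}, see also
\cite[Lemma 3.3]{ADD}, and we prove it directly.

\begin{lemma}\label{lem:rotation}
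For all $u\in W^{1,1}_h$ and $R\in SO(d)$,
\[
|R-I|\le C\big(\|I+\ep\na u-R\|_1+\ep\big).
\]
\end{lemma}

\begin{proof}
We may assume $d\ge2$. Let $\bar x$ be the barycenter of $\pa_D\Om$, and
set
\[
\Phi(\vph):=\int_{\pa_D\Om}\vph\otimes(x-\bar x)\,d\mathcal H^{d-1},\qquad
S:=\Phi(id)=\int_{\pa_D\Om}(x-\bar x)\otimes(x-\bar x)\,d\mathcal H^{d-1}.
\]
Since $\Phi$ vanishes on constants, the trace and Poincar\'e
inequalities give $|\Phi(\vph)|\le C\|\na\vph\|_1$. For
$\vph(x)=(I-R)x+\ep u(x)$ we have $\Phi(\vph)=(I-R)S+\ep\Phi(h)$, and so
\[
|(R-I)S|\le C\big(\|I+\ep\na u-R\|_1+\ep\big).
\]
The symmetric matrix $S$ has rank at least $d-1$. Otherwise
$\mathcal H^{d-1}$-almost all of $\pa_D\Om$ would lie in an affine
subspace of dimension $d-2$, which is a null set. Take an orthonormal
basis $e_1,\dots,e_d$ of eigenvectors of $S$ whose first $d-1$
eigenvalues are nonzero. Then $|Re_i-e_i|\le C|(R-I)S|$ for $i<d$. A
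rotation equals its cofactor matrix, so in this basis its last column is
a fixed polynomial function of the other columns. Comparing $R$ with
$I$ gives $|Re_d-e_d|\le C\sum_{i<d}|Re_i-e_i|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
(i) Let $y:=id+\ep u$. By \eqref{eq:lower},
\begin{equation}\label{eq:ydist}
\int_\Om\gamma(\dist(\na y,SO(d)))\,dx\le C\ep^2K.
\end{equation}
If $|F|>2\sqrt d$, then $\dist(F,SO(d))\ge|F|/2\ge1$. Hence the integral
of $|\na y|^p$ over $\{|\na y|>2\sqrt d\}$ is at most $C\ep^2K$. Let $z$
be the truncation of $y$ given by Theorem~\ref{thm:truncation} with
$q=p$ and $\lambda=2\sqrt d$, and let $N:=\{y\ne z\}$. Then
\begin{equation}\label{eq:yz}
\|\na z\|_\infty\le C,\qquad
|N|+\|\na y-\na z\|_p^p+\|\na y-\na z\|_1\le C\ep^2K,
\end{equation}
where the $L^1$ bound follows from the two preceding ones by H\"older's
inequality on $N$. Thus $v:=(z-id)/\ep$ satisfies \eqref{eq:uv}.

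On bounded intervals $t^2\le C\gamma(t)$. Since $\na z$ is bounded and
equals $\na y$ outside $N$, we get from \eqref{eq:ydist} and
\eqref{eq:yz}
\[
\int_\Om\dist^2(\na z,SO(d))\,dx
\le C\int_{\Om\setminus N}\gamma(\dist(\na y,SO(d)))\,dx+C|N|\le C\ep^2K.
\]
Theorem~\ref{thm:rigidity} provides $R\in SO(d)$ with
$\|\na z-R\|_2\le C\ep K^{1/2}$. By Lemma~\ref{lem:rotation} and
\eqref{eq:yz},
\[
|R-I|\le C\big(\|\na y-\na z\|_1+\|\na z-R\|_1+\ep\big)
\le C\big(\ep^2K+\ep K^{1/2}\big).
\]
If $\ep^2K\le1$, this gives $|R-I|\le C\ep K^{1/2}$. If $\ep^2K>1$, the
same bound holds because $SO(d)$ is bounded. Therefore
$\|\na z-I\|_2\le C\ep K^{1/2}$, which is \eqref{eq:vL2}.

(ii) With $\theta:=2/p-1\in[0,1]$ we have
\[
(\ep^{2-p}K)^{1/p}=(\ep K)^\theta(K^{1/2})^{1-\theta}\le\ep K+K^{1/2}.
\]
So (i) gives $\|\na u\|_p\le C(K^{1/2}+\ep K)$. It remains to use the
Poincar\'e inequality $\|u\|_{W^{1,p}}\le C(1+\|\na u\|_p)$, valid on
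$W^{1,p}_h$.

(iii) Let $v_j$ correspond to $u_j$ as in (i). By (ii), Rellich's
theorem and \eqref{eq:vL2}, along a subsequence $u_j\to u$ in $L^p$ and
$\na v_j\wto G$ in $L^2$. The differences $\na u_j-\na v_j$ are bounded
in $L^p$ and tend to zero in $L^1$, so $\na u_j\wto G$ in $L^p$. Hence
$\na u=G\in L^2$ and $u_j\wto u$ in $W^{1,p}$. The set $W^{1,p}_h$ is
weakly closed and $\Om$ is Lipschitz, so $u\in W^{1,2}_h$.
\end{proof}

The next lemma, which contains the second truncation, compares the
nonlinear and the linearized energies at a fixed $\ep$. The constant
$C_0$ is that of Theorem~\ref{thm:truncation}, and $C$ is independent
of $k$.

\begin{lemma}\label{lem:key}
Let $u\in W^{1,p}_h$ with $K:=1+\E_\ep(u)<\infty$, and let $k\ge2$.
There is $w\in W^{1,\infty}$ with $\|\na w\|_\infty\le C_0k$ such that
\begin{align}
\|\na w-\na u\|_1&\le CK\Big(\ep+\frac1{\log k}\Big),\label{eq:wclose}\\
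\int_\Om f(\na w)\,dx&\le\E_\ep(u)+|\Om|\,\omega_\ep(C_0k)
+CK\Big(k^2\ep^2+\frac1{\log k}\Big).\label{eq:wenergy}
\end{align}
\end{lemma}

\begin{proof}
Take $v$ from Proposition~\ref{prop:compact}(i) and put
$\tau(\lambda):=\int_{\{|\na v|>\lambda\}}|\na v|\,dx$. By Fubini's
theorem and \eqref{eq:vL2},
\[
\int_1^k\lambda\tau(\lambda)\,\frac{d\lambda}{\lambda}
\le\int_0^\infty\tau(\lambda)\,d\lambda=\|\na v\|_2^2\le CK.
\]
Hence $\lambda\tau(\lambda)\le CK/\log k$ for some $\lambda\in[1,k]$.
Let $w$ be the truncation of $v$ given by Theorem~\ref{thm:truncation}
with $q=1$ at this level. Then $\|\na w\|_\infty\le C_0\lambda$ and
\[
\lambda^2|\{v\ne w\}|+\lambda\|\na v-\na w\|_1
\le C\lambda\tau(\lambda)\le\frac{CK}{\log k}.
\]
Together with \eqref{eq:uv}, this proves \eqref{eq:wclose}. It also
shows that the set $A:=\{u\ne w\}$ satisfies
\[
\lambda^2|A|\le CK\Big(k^2\ep^2+\frac1{\log k}\Big).
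\]
Almost everywhere on $A$ we have $f(\na w)\le C\lambda^2$, by (H3).
Almost everywhere outside $A$ we have $\na u=\na w$, a matrix of norm at
most $C_0k$, and therefore
\[
f(\na w)\le\ep^{-2}W_\ep(I+\ep\na u)+\omega_\ep(C_0k).
\]
Integrating these two bounds and using $W_\ep\ge0$, we obtain
\eqref{eq:wenergy}.
\end{proof}

\begin{remark}
At an arbitrary level, \eqref{eq:vL2} only shows that
$\lambda^2|\{v\ne w\}|$ is bounded. This quantity need not be small,
because $|\na v|^2$ may concentrate as $\ep\to0$. This is why $\lambda$
is allowed to depend on $u$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
(i) Passing to a subsequence, we may assume that
$\E_{\ep_j}(u_j)\to\ell<\infty$ and that all these energies are finite.
Then $u\in W^{1,2}_h$ by Proposition~\ref{prop:compact}(iii).

Fix an integer $k\ge2$ and let $w_j$ correspond to $u_j$ as in
Lemma~\ref{lem:key}. The estimates of that lemma involve only $\na w_j$,
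so we may normalize $w_j$ to have zero mean. A subsequence of $\{w_j\}$
then converges weakly* in $W^{1,\infty}$ to some $w^k$. From
\eqref{eq:wclose} and the weak lower semicontinuity of the norm,
\[
\|\na w^k-\na u\|_1\le\frac{C(1+\ell)}{\log k}.
\]
From Theorem~\ref{thm:qc}(i), the inequality $f^{qc}\le f$,
\eqref{eq:wenergy} and \eqref{eq:omega},
\[
\int_\Om f^{qc}(\na w^k)\,dx\le\ell+\frac{C(1+\ell)}{\log k}.
\]
Now let $k\to\infty$. Along a subsequence, $\na w^k\to\na u$ almost
everywhere. Since $f^{qc}$ is continuous and nonnegative, Fatou's lemma
yields $\Ebar(u)\le\ell$.

(ii) If $u\notin W^{1,2}_h$, the constant sequence works, by (i). Let
$u\in W^{1,2}_h$. Theorem~\ref{thm:qc}(ii) gives $\vph_n\in W^{1,2}_h$
with
\[
\vph_n\to u\ \text{ in }L^2,\qquad\int_\Om f(\na\vph_n)\,dx\to\Ebar(u).
\]
The functional $\vph\mapsto\int_\Om f(\na\vph)\,dx$ is continuous on
$W^{1,2}$, as $f$ is continuous with quadratic growth. By
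\eqref{eq:density} we may therefore assume that
$\vph_n\in W^{1,\infty}_h$. In view of \eqref{eq:omega}, we can choose
$n(j)\to\infty$ so slowly that
$\omega_{\ep_j}(\|\na\vph_{n(j)}\|_\infty)\to0$. The maps
$u_j:=\vph_{n(j)}$ satisfy $\E_{\ep_j}(u_j)\to\Ebar(u)$ and $u_j\to u$
in $L^2$. Proposition~\ref{prop:compact}(iii), applied to each
subsequence, shows that $u_j\wto u$ in $W^{1,p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem~\ref{thm:gamma}(ii) and the weak continuity of $\LL$ give
\[
\limsup_{\ep\to0}m_\ep\le m<\infty.
\]
By Proposition~\ref{prop:compact}(ii), for small $\ep$ we have
$|\LL(u)|\le\frac12\E_\ep(u)+C$ on $W^{1,p}_h$. Hence
\begin{equation}\label{eq:coercive}
\E_\ep(u)-\LL(u)\ge\tfrac12\E_\ep(u)-C,
\end{equation}
and in particular $m_\ep$ is finite.

Let $\ep_j\to0$ and let $\{u_j\}$ satisfy \eqref{eq:almost}. By
\eqref{eq:coercive}, the energies $\E_{\ep_j}(u_j)$ are bounded for
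large $j$. So a subsequence, not relabeled, converges weakly in
$W^{1,p}$ to some $u\in W^{1,2}_h$. By Theorem~\ref{thm:gamma}(i),
\[
m\le\Ebar(u)-\LL(u)\le\liminf_{j}m_{\ep_j}\le\limsup_jm_{\ep_j}\le m.
\]
Thus $m$ is attained at $u$, and $m_{\ep_j}\to m$ along the subsequence.
Maps satisfying \eqref{eq:almost} exist for every sequence $\ep_j\to0$,
so $m_\ep\to m$.
\end{proof}

\section{Appendix}

We state here the three classical results used above. Throughout,
$\Om\subset\RR^d$ is a bounded Lipschitz domain.

\subsection{Rigidity and truncation}

\begin{theorem}[{\cite[Theorem 3.1]{FJM}}]\label{thm:rigidity}
There is $C=C(\Om)$ such that every $z\in W^{1,2}$ admits $R\in SO(d)$
with
\[
\|\na z-R\|_2\le C\,\|\dist(\na z,SO(d))\|_2.
\]
\end{theorem}

\begin{theorem}[{\cite[Proposition A.1]{FJM}}]\label{thm:truncation}
There are constants $C_0$ and $C$, depending only on $\Om$, with the
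following property. For $1\le q\le2$, $\vph\in W^{1,q}$ and $\lambda>0$,
there is $\psi\in W^{1,\infty}$ such that
$\|\na\psi\|_\infty\le C_0\lambda$ and
\[
\lambda^q|\{\vph\ne\psi\}|+\|\na\vph-\na\psi\|_q^q
\le C\int_{\{|\na\vph|>\lambda\}}|\na\vph|^q\,dx.
\]
\end{theorem}

The core of this statement is the measure bound for $q=1$, which can
also be found in \cite[Theorem 3.2]{CDM}. The rest follows from it.
Indeed, $\lambda^{q-1}|\na\vph|\le|\na\vph|^q$ on
$\{|\na\vph|>\lambda\}$, and $|\na\vph-\na\psi|\le(1+C_0)\lambda$ on the
complement of this set.

\subsection{Semicontinuity and relaxation}

A locally bounded Borel function $g:\Rd\to\RR$ is \emph{quasiconvex} if
$\int_{(0,1)^d}g(F+\na\vph)\,dx\ge g(F)$ for all $F\in\Rd$ and all
$\vph\in W^{1,\infty}_0((0,1)^d,\RR^d)$. Such a function is continuous
\cite[Chapter 5]{Dacorogna}. For $f\ge0$ locally bounded, the envelope
$f^{qc}$ is the largest quasiconvex function below $f$. In particular it
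is continuous, and $0\le f^{qc}\le f$.

\begin{theorem}\label{thm:qc}
Let $f:\Rd\to\RR$ be continuous, with $0\le f(F)\le c_2(1+|F|^2)$.
\begin{itemize}
\item[(i)] {\rm(\cite{Morrey}, see also \cite[Chapter 8]{Dacorogna}.)}
If $w_j\to w$ weakly* in $W^{1,\infty}$, then
\[
\int_\Om f^{qc}(\na w)\,dx\le\liminf_j\int_\Om f^{qc}(\na w_j)\,dx.
\]
\item[(ii)] {\rm(\cite[Theorem 9.1]{Dacorogna}.)} For every
$u\in W^{1,2}$ there are $\vph_n\in u+W^{1,2}_0$ such that
$\vph_n\to u$ in $L^2$ and
\[
\int_\Om f(\na\vph_n)\,dx\to\int_\Om f^{qc}(\na u)\,dx.
\]
\end{itemize}
\end{theorem}

\end{document}
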